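\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\title{Potential density on Enriques surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Rational points on a variety $X$ over a number field $K$ are called
\emph{potentially dense} when $X(K')$ is Zariski dense for some number field
$K'\supset K$. Bogomolov and Tschinkel \cite{BT98} established this property
for all Enriques surfaces. Their proof rests on saliently ramified
multisections, together with Merel's theorem or Silverman's specialization
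theorem. It separates special from non-special surfaces, and handles the
special ones through a double cover of a quadratic cone, with subcases
depending on the branch curve.

Two other routes are known. One applies the harder theorem of \cite{BT00} on
elliptic K3 surfaces to the double cover of $X$. The other combines potential
density for surfaces with two elliptic fibrations
(cf.\ \cite{BT98}, \cite{SD}, \cite{vL}) with the fact that every Enriques
surface in characteristic zero has two such fibrations. On this route the work
lies in the latter fact, which is taken from the theory of isotropic sequences
and the classification of extra-special surfaces
(\cite[Theorem 3.5]{Co}, \cite[Theorem 3.4.1]{CD}; see also \cite{MMV}).

\medskip

In this note we obtain the two fibrations directly, and with them a complete
proof of potential density which treats all Enriques surfaces alike. If there
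were no second fibration, an induction along the Dynkin diagram of the lattice
$\Num(X)$ would show that all ten simple roots are classes of curves. These
curves would form a tree, and its two lifts to the K3 cover would violate the
Hodge index theorem. We need no projective model of $X$, no classification of
singular or multiple fibers, no Torelli theorem, and no bound on torsion or
specialization theorem.

The step for which we know no earlier source is this induction, in the proof of
Proposition \ref{prop:pair}. The statement of that proposition is due to Cossec
\cite{Co}, and the tree of ten curves is the exceptional configuration found by
Cossec and Dolgachev \cite{CD}, which occurs only in characteristic $2$.
The remaining steps are known; we prove them as well, and give credit where
they appear.

\section{Elliptic fibrations}

Varieties, points and divisors are taken over $\Qbar$. Any finite collection of
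these, and of morphisms between them, is defined over a number field. Our only
arithmetic input is the following classical fact:
\begin{equation}\label{eq:rank}
\text{every elliptic curve over $\Qbar$ has a point of infinite order.}
\end{equation}
Indeed, the $x$-coordinates of the torsion points on a Weierstrass model have
bounded height, whereas $x$ takes every value in $\Qbar$.

Let $S$ be a smooth projective surface. By an \emph{elliptic fibration} we mean
a morphism $\varphi:S\to B$ onto a smooth curve whose general fiber is a smooth
connected curve of genus one. No section is required. Let $S^0\to B^0$ be the
family of its smooth fibers. Fix an ample divisor $H$ on $S$, and let $d>0$ be
its degree on the fibers.

\begin{defn}
For a point $q$ on a smooth fiber $E$, put
$$
\tau(q)=[\,dq-H|_E\,]\in\Pic^0(E).
$$
For $n\in\mathbb Z$, let $\mu_n(q)$ be the unique point of $E$ linearly
equivalent to $q+n\tau(q)$.
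\end{defn}

Abel's theorem in families identifies $S^0$ with $\Pic^1_{S^0/B^0}$, and $\mu_n$
then becomes $L\mapsto L^{\otimes(1+nd)}(-nH)$. Thus $\mu_n:S^0\to S^0$ is a
morphism over $B^0$, defined over any field over which $\varphi$ and $H$ are
defined.

The next statement is essentially in \cite{BT98}. The proof follows the method
of Hassett and Tschinkel \cite[Proposition 3.4]{HT}, as applied to a pair of
fibrations by Gong \cite[Section 2]{Go}.

\begin{prop}\label{prop:two}
Suppose that $S$ has elliptic fibrations $\varphi:S\to B$ and
$\varphi':S\to B'$ whose fibers have positive intersection number.
Then rational points on $S$ are potentially dense.
\end{prop}

\begin{proof}
Fix a smooth fiber $E$ of $\varphi$. Up to a translation,
$\tau:E\to\Pic^0(E)$ is multiplication by $d$, so it is surjective.
By \eqref{eq:rank}, there are infinitely many $p\in E$ with $\tau(p)$ of
infinite order. As $\varphi'$ is not constant on $E$, we can choose such a
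point $p$ on a smooth fiber $C$ of $\varphi'$. Let $K$ be a number field over
which $S$, $\varphi$, $H$, $C$ and $p$ are defined. Using \eqref{eq:rank}
again, we enlarge $K$ so that $C(K)$ is infinite.

The curve $C$ dominates $B$. Therefore the closure $C_n$ of $\mu_n(C\cap S^0)$
is an irreducible curve which dominates $B$ and has a dense set of $K$-points.
Each $C_n$ meets $E$ in a finite set containing $\mu_n(p)$. The points
$\mu_n(p)$ are pairwise distinct, since $\tau(p)$ has infinite order.
Hence there are infinitely many distinct curves $C_n$. They all lie in the
Zariski closure of $S(K)$, which must therefore be $S$.
\end{proof}

To produce fibrations we use a standard lemma.

\begin{lm}\label{lm:pencil}
Let $Y$ be a K3 surface and $L$ a nef divisor on $Y$, not numerically trivial,
with $L^2=0$. Then $Y$ has an elliptic fibration whose fiber is numerically a
positive rational multiple of $L$.
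\end{lm}

\begin{proof}
Since $-L$ is not effective, Riemann--Roch gives $h^0(L)\ge2$. Take a pencil in
$|L|$, with fixed part $Z$ and moving part $M$. Both $M$ and $L=M+Z$ are nef, so
$$
0\le M^2\le M\cdot L\le L^2=0 .
$$
Thus the moving part has no base points and defines a morphism
$Y\to\mathbb P^1$. A general fiber $F$ of its Stein factorization is smooth and
connected, with $F^2=F\cdot L=0$. It has genus one by adjunction, and is
numerically proportional to $L$ by the Hodge index theorem. The ratio is
positive because both classes are nef and nonzero.
\end{proof}

\section{Enriques surfaces}

Let $X$ be an Enriques surface. We use only the following basic facts
(cf.\ \cite[VIII.15]{BHPV}):
\begin{itemize}
\item there is an \'etale double cover $\pi:Y\to X$ with $Y$ a K3 surface;
\item the canonical class is numerically trivial, so by adjunction an
irreducible curve $R\subset X$ has $R^2\ge-2$, with equality only if $R$ is
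smooth and rational;
\item the lattice $\Num(X)$ of divisors modulo numerical equivalence is
$U\oplus E_8$, where $U$ is the hyperbolic plane and $E_8$ is negative definite.
\end{itemize}

\subsection{Frames}

Let $T$ be the tree
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccccccc}
1&-&2&-&3&-&4&-&5&-&6&-&7&-&8&-&9\\
 & & & & & & & & & & & &|& & & & \\
 & & & & & & & & & & & &10& & & &
\end{array}
$$

\begin{defn}
A \emph{frame} is a basis $A=(\alpha_1,\dots,\alpha_{10})$ of $\Num(X)$ such
that $\alpha_i^2=-2$ and, for $i\ne j$, the product $\alpha_i\cdot\alpha_j$ is
$1$ if $i,j$ are adjacent in $T$ and $0$ otherwise. A frame is \emph{positive}
if the class of every irreducible curve has nonnegative coordinates in it.
\end{defn}

Positive frames correspond to the chambers of Vinberg \cite{Vi} that lie in the
nef cone, a tiling exploited for instance in \cite{BG}. We will not need this
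interpretation.

The vertices $2,\dots,10$ form the affine diagram $\tilde E_8$. They span a
negative semidefinite lattice, whose kernel is generated by
$$
e_A=\alpha_2+2\alpha_3+3\alpha_4+4\alpha_5+5\alpha_6+6\alpha_7
+4\alpha_8+2\alpha_9+3\alpha_{10}.
$$
We have
\begin{equation}\label{eq:e}
e_A^2=0,\qquad e_A\cdot\alpha_1=1,\qquad e_A\cdot\alpha_i=0\quad(i\ge2).
\end{equation}
Consequently the abstract lattice defined by $T$ is the orthogonal sum of
$\langle e_A,\,e_A+\alpha_1\rangle\simeq U$ and
$\langle\alpha_3,\dots,\alpha_{10}\rangle\simeq E_8$. Hence frames exist.

The following lemma and its proof are familiar from hyperbolic root systems
(cf.\ \cite[\S5.10]{Ka}).

\begin{lm}\label{lm:sign}
Let $v\in\Num(X)$ satisfy $v^2\ge-2$. In any frame, the coordinates of $v$ are
all nonnegative or all nonpositive.
\end{lm}

\begin{proof}
Otherwise $v=a-b$, where $a$ and $b$ are nonzero, with nonnegative coordinates
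and disjoint supports. In particular $a\cdot b\ge0$. Removing from $T$ any
vertex other than $1$ leaves a union of finite Dynkin diagrams of types $A$,
$D$, $E$, which span a negative definite lattice. So a nonzero vector whose
support is not all of $T$ has square at most $-2$, unless it is a multiple
of $e_A$.

If neither $a$ nor $b$ is such a multiple, then
$v^2=a^2+b^2-2a\cdot b\le-4$. If one of them is, then
$\pm v=me_A-k\alpha_1$ with $m,k\ge1$, and $v^2=-2k^2-2mk\le-4$.
Both contradict $v^2\ge-2$.
\end{proof}

The reflection $s_j(v)=v+(v\cdot\alpha_j)\alpha_j$ carries a frame $A$ to a
frame $s_jA$. The coordinates of $v$ in $s_jA$ are those of $s_j(v)$ in $A$.
Thus, on passing from $A$ to $s_jA$, the $j$-th coordinate of $v$ changes by
$v\cdot\alpha_j$, and the other coordinates stay the same.

\begin{lm}\label{lm:exist}
Positive frames exist.
\end{lm}

\begin{proof}
Let $h$ be an ample class. By Lemma \ref{lm:sign}, its coordinates are
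nonnegative in any given frame or in the negative of that frame. Among the
frames in which they are nonnegative, choose $A$ so that their sum is least.
As $h^2>0$, at least two of them are positive. Hence $h$ keeps a positive
coordinate in $s_jA$, and all its coordinates there are nonnegative by
Lemma \ref{lm:sign}. Minimality gives $h\cdot\alpha_j\ge0$ for every $j$.

An irreducible curve $R$ satisfies $h\cdot R>0$, so it has a positive
coordinate in $A$. By Lemma \ref{lm:sign} it has no negative one.
\end{proof}

\begin{lm}\label{lm:reflect}
If $A$ is positive and $\alpha_j$ is not the class of an irreducible curve,
then $s_jA$ is positive.
\end{lm}

\begin{proof}
Let $R$ be an irreducible curve. Its class is not $\alpha_j$, and it is not
$k\alpha_j$ with $k\ge2$, since $R^2\ge-2$. So it has a positive coordinate at
some vertex other than $j$. This coordinate is the same in $s_jA$, and
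Lemma \ref{lm:sign} applies.
\end{proof}

\subsection{Two fibrations}

\begin{prop}\label{prop:pair}
There are nef classes $e,e'\in\Num(X)$ with $e^2=e'^2=0$ and $e\cdot e'=1$.
\end{prop}

\begin{proof}
By \eqref{eq:e}, the product $e_A\cdot v$ is the first coordinate of $v$ in $A$.
Hence $e_A$ is nef whenever $A$ is positive.

Call a vertex $i$ of $T$ \emph{rigid} if in \emph{every} positive frame the
$i$-th vector is the class of an irreducible curve. If the vertex $1$ is not
rigid, Lemma \ref{lm:reflect} gives a positive frame $A$ such that $s_1A$ is
positive too. Then $e=e_A$ and $e'=e_{s_1A}=e_A+\alpha_1$ are as required.
It remains to derive a contradiction from the assumption that $1$ is rigid.

\emph{A neighbor $j$ of a rigid vertex $i$ is rigid.} If not,
Lemma \ref{lm:reflect} gives a frame $A$ such that both $A$ and $s_jA$ are
positive. Their $i$-th vectors, $\alpha_i$ and $\alpha_i+\alpha_j$, are then
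the classes of two distinct irreducible curves. This is impossible, because
$$
\alpha_i\cdot(\alpha_i+\alpha_j)=-1 .
$$

Since $T$ is connected, all vertices are rigid. Take a positive frame $A$
(Lemma \ref{lm:exist}). It consists of the classes of ten smooth rational
curves, meeting transversally according to the tree $T$. Their union is simply
connected, so its preimage in $Y$ consists of two disjoint copies of it.
This union supports a divisor $D$ of class $2e_A+\alpha_1$, with $D^2=2$.
Write $\pi^*D=D_1+D_2$, with one summand on each copy. Then
$$
D_1\cdot D_2=0,\qquad D_k^2=D_k\cdot\pi^*D=D^2=2\quad(k=1,2),
$$
which contradicts the Hodge index theorem on $Y$.
\end{proof}

\begin{thm}[Bogomolov--Tschinkel]
Every Enriques surface $X$ over a number field $K$ has a Zariski dense set of
rational points over some finite extension of $K$.
\end{thm}

\begin{proof}
Take $e,e'$ as in Proposition \ref{prop:pair}. The classes $\pi^*e$ and
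$\pi^*e'$ on $Y$ are nef, of square zero, and have intersection number $2$.
By Lemma \ref{lm:pencil} they give two elliptic fibrations whose fibers
intersect positively. By Proposition \ref{prop:two}, $Y(K')$ is Zariski dense
for some number field $K'$. Enlarge $K'$ so that it contains $K$ and $\pi$ is
defined over it. Then $\pi(Y(K'))\subset X(K')$ is Zariski dense in $X$.
\end{proof}

\begin{rem}
Statement \eqref{eq:rank} holds over every algebraically closed field of
characteristic zero \cite[Theorem 10.1]{FJ}. The same proof therefore gives the
theorem, for $X$ and for its K3 cover, over any field $K$ of characteristic zero.
\end{rem}

\end{document}
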